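\documentclass[journal,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ex}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

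\begin{document}

\title{SINR Density of Correlated MIMO Linear Receivers:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reliability of a linear multi-antenna receiver in slow fading is governed by the distribution of its SINR. For Gaussian channels in which each transmitter has its own receive correlation matrix, Moustakas and Kazakopoulos found a large deviations formula for the density of the MMSE and zero-forcing SINR when the number $M$ of antennas is large. Their derivation rests on random matrix limit theorems, some of which are assumed. In this paper we give a self-contained proof that needs no such theorem. We write the density exactly as an integral whose dimension does not grow with $M$, and apply Laplace's method once. Under two boundedness conditions, we obtain the claimed absolute error $O(1/M)$ at every point away from the mean. We also obtain a relative error $O(1/M)$ in the lower tail, around the mean, and in an explicit part of the upper tail. Solvable examples show that neither range can be enlarged in general.
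\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

Joint decoding of all streams in a multi-antenna link is expensive, and in practice it is often replaced by a linear filter followed by scalar decoders. The usual filters are the minimum mean square error (MMSE) and the zero-forcing (ZF) receivers. In slow fading, a stream is lost when its signal to interference and noise ratio (SINR) falls below a threshold. One therefore needs the distribution of the SINR, including its tails.

Exact distributions are known for channels with enough symmetry \cite{GSC,KAAC}, while for users with different receive covariances approximations have been developed \cite{BSM}. For a large number $M$ of antennas the SINR is asymptotically normal \cite{TZ,Kammoun}, and Gamma-type fits improve the agreement at moderate sizes \cite{Li}. Neither of these describes the tails. For uncorrelated channels, the leading exponent of the tails was computed with a Coulomb gas in \cite{Tails}.

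Moustakas and Kazakopoulos \cite[Prop.~1]{MK} gave a formula for the probability density (PDF), with its prefactor, for any fixed number $K$ of differently correlated interfering arrays. They express the moment generating function (MGF) through a difference of two mutual informations and then use three inputs. The first is the deterministic equivalent of \cite{CDS}, which they assume to extend to negative arguments. The second is the convergence of an extreme eigenvalue, taken from \cite{PS} for $K=1$ and assumed otherwise. The third is a central limit theorem with error rates for the cumulants, which they support by the replica calculation of \cite{MSS03} and do not prove. We know of no later proof of the formula.

In this paper we remove all three inputs. We average over the channel exactly, before taking any limit, and are left with an integral over $2K+1$ scalars. The fixed-point equations of \cite{MK} are its saddle-point equations, and the formula of \cite{MK} is its Laplace approximation. One sum-of-squares identity supplies the positivity that this requires. Apart from linear algebra and calculus, we use only Cauchy's theorem, Fourier inversion and Wick's rule for Gaussian moments. The statement in \cite{MK} needs some corrections, which we set out in Remarks \ref{rem:assumptions} and \ref{rem:compare}.

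Several ingredients have precedents. Low-dimensional integrals for averaged ratios of determinants of correlated Wishart matrices were obtained by supersymmetry in \cite{RKGZ}. The closest work is that of Akemann, Checinski and Kieburg \cite{ACK}, who treat the sum of two such matrices and sketch the asymptotics of its spectral density. Our Lemma \ref{lem:mgf} is a formula of the same type. We derive it without anticommuting variables, by combining the rank-one averaging identity of Marcus, Spielman and Srivastava \cite[Sec.~4]{MSS15} with a Gaussian tilt of the kind used for annealed spherical integrals, see e.g.\ \cite{HM}. The convexity of the log-determinant in logarithmic variables is used in \cite{GS}, and saddle-point approximations of densities go back to Daniels \cite{Daniels}.

{\em Outline:} Section \ref{sec:model} describes the channel and the two receivers. Section \ref{sec:results} states the results, Section \ref{sec:examples} tests them on solvable channels, and Section \ref{sec:conclusion} concludes. Lemma \ref{lem:mgf} and Proposition \ref{prop:pdf} are proved in Appendices \ref{app:mgf} and \ref{app:pdf}.

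%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Channel Model}
\label{sec:model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the model of \cite{MK}. An array of $M$ antennas receives a single-antenna user of power $p_0>0$ through the channel $\bR_0^{1/2}\bg_0$, where $\bg_0\sim\mathcal{CN}(0,\bI)$. It also receives white noise of unit variance, and $K$ interfering arrays with powers $p_k>0$ and joint channel
\begin{equation}
\bH_0=\big[\sqrt{p_1}\,\bR_1^{1/2}\bG_1,\ldots,\sqrt{p_K}\,\bR_K^{1/2}\bG_K\big].
\end{equation}
Here $\bG_k$ is $M\times N_k$ with i.i.d.\ $\mathcal{CN}(0,1/N_k)$ entries, and $\bg_0,\bG_1,\ldots,\bG_K$ are independent. The correlation matrices satisfy $\bR_0\succ0$, $\bR_k\succeq0$ and $\tr\bR_k=M$ for $0\le k\le K$. They need not commute. We let $M\to\infty$ with $K$, the powers and the ratios $n_k=N_k/M>0$ fixed.

Throughout, $c$ and $C$ are positive constants that are independent of $M$ and may change from line to line. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. For $K$-vectors, $re^\theta$ has components $r_ke^{\theta_k}$. Sums and products over $k$ run from $1$ to $K$.

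\subsection{MMSE Receiver}

The MMSE SINR is the value at $z=1$ of
\begin{equation}\label{eq:sinr}
\begin{split}
\gamma(\bH)&=\frac{p_0}{M}\,\bg_0^\dagger\bR_0^{1/2}\bL^{-1}\bR_0^{1/2}\bg_0,\\
\bL&=\bI+z^{-1}\bH_0\bH_0^\dagger .
\end{split}
\end{equation}

\subsection{ZF Receiver}

For the ZF receiver we require $\sum_k n_k<1$. Its SINR is the limit of (\ref{eq:sinr}) as $z\to0^+$, in which $\bL^{-1}$ becomes the projection onto the kernel of $\bH_0^\dagger$. We refer to this case as $z=0$. For either receiver, $P_M(\gamma)$ denotes the density of $\gamma(\bH)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}
\label{sec:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

All results are expressed through one deterministic function. For a scalar $s$ and a $K$-vector $y$, put $a_k=zN_k/p_k$ and
\begin{align}
\bQ(s,y)&=\bI+sp_0\bR_0+\sum_k y_k\bR_k,\\
\cI(s,y)&=\ln\det\bQ(s,y)\nonumber\\
&\quad+\sum_k\Big(a_ky_k-N_k-N_k\ln\frac{y_k}{p_k}\Big).
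\end{align}
Our starting point is an exact formula for the MGF $g_M(s)=\ex e^{-sM\gamma(\bH)}$.

\begin{lemma}[Exact MGF]\label{lem:mgf}
For $z>0$ and $\Re s\ge0$,
\begin{equation}\label{eq:mgf}
g_M(s)=\int\!\!\oint e^{\cI(0,x)-\cI(s,y)}\,W\prod_k\frac{N_k\,dx_k\,dy_k}{2\pi i\,x_ky_k},
\end{equation}
where each $x_k$ runs over a circle centered at $0$, each $y_k$ runs over $(0,\infty)$, and
\begin{equation}\label{eq:W}
W=\Big\langle\det\Big[\delta_{kl}-\frac{x_ky_k}{N_k}\,\bu^\dagger\bR_k\bQ(0,x)^{-1}\bR_l\bu\Big]_{k,l=1}^K\Big\rangle .
\end{equation}
The brackets denote integration over $\bu\in\mathbb{C}^M$ against the normalized weight $\pi^{-M}\det\bQ(s,y)\,e^{-\bu^\dagger\bQ(s,y)\bu}$. The formula also holds for $z=0$ if the integral converges absolutely.
\end{lemma}
\begin{proof}
See Appendix \ref{app:mgf}.
\end{proof}

\begin{remark}
The poles of $W$ in $x$ are cancelled by the factor $\det\bQ(0,x)$ in $e^{\cI(0,x)}$. Indeed, Sylvester's determinant identity gives
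\begin{multline}\label{eq:sylvester}
W\det\bQ(0,x)\\
=\Big\langle\det\Big(\bQ(0,x)-\sum_k\frac{x_ky_k}{N_k}\bR_k\bu\bu^\dagger\bR_k\Big)\Big\rangle .
\end{multline}
\end{remark}

\subsection{Saddle-Point Equations}

The function $\cI(s,\cdot)$ is stationary at $r\in(0,\infty)^K$ when
\begin{equation}\label{eq:fixed}
\frac{N_k}{r_k}=a_k+\tr\big[\bR_k\bQ(s,r)^{-1}\big],\qquad k=1,\ldots,K.
\end{equation}
With $t_k=\tr[\bR_k\bQ^{-1}]/N_k$, this is the fixed-point equation $r_k=p_k/(z+p_kt_k)$ of \cite{MK}. The stationary value $\cI(s,r)$ is their ergodic mutual information
\begin{equation}
I_{erg}(s)=\ln\det\bQ+\sum_kN_k\big(\ln(z+p_kt_k)-r_kt_k\big).
\end{equation}
We make two standing assumptions.
\begin{itemize}
\item[] (A1) $\|\bR_0\|$ is bounded in $M$.
\item[] (A2) In the ZF case, (\ref{eq:fixed}) has at $s=0$ a positive solution $r(0)$ that is bounded in $M$.
\end{itemize}

\begin{remark}\label{rem:assumptions}
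In \cite{MK} the spectra of the $\bR_k$ are assumed to converge. We do not need this, and by itself it does not suffice (Section \ref{sec:spike}). Assumption (A1) takes its place. No bound is imposed on $\|\bR_1\|,\ldots,\|\bR_K\|$. Assumption (A2) says that the parameters of the formula exist and are of order one. For the MMSE receiver this is automatic (Appendix \ref{app:pdf}). For the ZF receiver it is not, since (\ref{eq:fixed}) has no solution at $s=0$ if some $\bR_k$ has rank at most $N_k$.
\end{remark}

A {\em saddle point} for $\gamma>0$ is a solution $(s_0,r)$ of (\ref{eq:fixed}) and
\begin{equation}\label{eq:saddle}
M\gamma=p_0\tr\big[\bR_0\bQ(s_0,r)^{-1}\big]
\end{equation}
with $\bQ(s_0,r)\succ0$. The right-hand side is $I_{erg}'(s_0)$, and we write $\gamma_{erg}=I_{erg}'(0)/M$. For $y\in(0,\infty)^K$ let
\begin{equation}\label{eq:F}
F(y)=\min_{s:\ \bQ(s,y)\succ0}\big[Ms\gamma-\cI(s,y)\big].
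\end{equation}
The bracket is strictly convex in $s$ and diverges at both ends of its range, so it has a unique minimizer $\sigma(y)$. The saddle points are thus the pairs $(\sigma(r),r)$ with $\nabla F(r)=0$.

The relevant saddle point is the maximum of $F$. Put $\rho(\theta)=\min(|\theta|,|\theta|^2)$. We call $(s_0,r)$ {\em regular} if $\bQ(s_0,r)\succeq c\bI$, all $r_k\le C$, and
\begin{equation}\label{eq:regular}
F(re^\theta)\le F(r)-cM\rho(\theta)\qquad\text{for all }\theta\in\RR^K .
\end{equation}

\subsection{PDF of the SINR}

For two solutions $(s',r')$ and $(s'',r'')$ of (\ref{eq:fixed}), form the determinant
\begin{equation*}
\det\Big[\delta_{kl}-\frac{r'_kr''_k}{N_k}\tr\big[\bR_k\bQ(s',r')^{-1}\bR_l\bQ(s'',r'')^{-1}\big]\Big].
\end{equation*}
It is symmetric in the two solutions. Call it $\Delta_j$ when $j$ of them are $(s_0,r)$ and the others are $(0,r(0))$. In the notation of \cite{MK}, $\Delta_j=\det(\bI-\mathbf{\Pi}_j\mathbf{\Sigma}_j)$, and the two correction terms are\footnote{In $\mathbf{\Sigma}_1$ of \cite{MK}, the factor $1+p_at_a(0)$ should read $z+p_at_a(0)$. Only the product $\Delta_2I''_{erg}(s_0)$ enters (\ref{eq:Pbar}). If $\Delta_2=0$, this product is defined through the left-hand side of (\ref{eq:schur}).}
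\begin{equation}\label{eq:v}
v_1=\ln\frac{\Delta_1^2}{|\Delta_0\Delta_2|},\qquad v_2=-\ln\frac{|I_{erg}''(s_0)|}{M}.
\end{equation}
Finally, let $s_-=-1/(p_0\|\bR_0\|)$.

\begin{proposition}[PDF of SINR]\label{prop:pdf}
For the MMSE or the ZF receiver, and a saddle point $(s_0,r)$, let
\begin{equation}\label{eq:Pbar}
\overline P_M(\gamma)=\sqrt{\frac{M}{2\pi}}\;e^{Ms_0\gamma-I_{erg}(s_0)+I_{erg}(0)+\frac{v_1+v_2}{2}} .
\end{equation}
Fix a small $\delta>0$. The following hold for large $M$, uniformly for $\gamma$ in any compact subset of $(0,\infty)$.

(a) At a regular saddle point, $v_1+v_2=O(1)$ and
\begin{equation}\label{eq:relative}
P_M(\gamma)=\overline P_M(\gamma)\big(1+O(1/M)\big).
\end{equation}

(b) There is at most one saddle point with $s_0\ge s_-+\delta$, and it is regular. It exists whenever $1/\gamma-1/\gamma_{erg}\ge s_-+\delta$, and in particular for all $\gamma\le\gamma_{erg}+c$.

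(c) If $|\gamma-\gamma_{erg}|\ge\delta$, then $P_M(\gamma)\le e^{-cM}$, and at every saddle point $\overline P_M(\gamma)\le e^{-cM+(v_1+v_2)/2}$. Hence
\begin{equation}\label{eq:absolute}
M\big|P_M(\gamma)-\overline P_M(\gamma)\big|\to0
\end{equation}
whenever $v_1+v_2$ is $O(1)$, or even $o(M)$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:pdf}.
\end{proof}

\begin{remark}\label{rem:compare}
Proposition 1 of \cite{MK} takes $v_1,v_2$ to be $O(1)$ and asserts that $M|P_M-\overline P_M|$ has a finite limit for each $\gamma>0$. Its displayed formula lacks the factor $\sqrt M$, which does appear in the appendix of that paper. Part (c) proves the assertion, with or without this factor, for every $\gamma$ that stays away from $\gamma_{erg}$. At $\gamma_{erg}$ the assertion is false (Section \ref{sec:iid}), and parts (a) and (b) give the sharp replacement.

The derivation in \cite{MK} aims at the relative estimate (\ref{eq:relative}), which in the tails says much more. Parts (a) and (b) prove it for $s_0\ge s_-+\delta$. This is the natural range for an argument based on $g_M(s_0)$. Indeed, for the MMSE receiver $g_M(s)=\infty$ when $s<s_-$, because $\bL$ lies in any neighborhood of $\bI$ with positive probability. Beyond this range regularity has to be checked, and (\ref{eq:relative}) can fail without it (Section \ref{sec:spike}).
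\end{remark}

\begin{corollary}\label{cor:all}
The estimate (\ref{eq:relative}) holds for every $\gamma>0$ if (i) $\bR_0=\bI$ and $\sum_kn_k<1$, or if (ii) $\bR_k=\bI$ for $0\le k\le K$. In case (ii), the exponential factor of the density is
\begin{equation}\label{eq:iid}
e^{F(r)}\propto\gamma^Me^{-M\gamma/p_0}\prod_k\Big(z+\frac{p_k\gamma}{p_0n_k}\Big)^{-N_k}.
\end{equation}
\end{corollary}
\begin{proof}
(i) Expanding $\tr[\bQ\bQ^{-1}]=M$ and using $0\le r_kt_k\le1$ gives $1-\sum_kn_k\le(s-s_-)I'_{erg}(s)/M\le1$ for $s>s_-$. So every $\gamma$ has a saddle point to which part (b) applies.

(ii) Here $\bQ(\sigma(y),y)=(p_0/\gamma)\bI$ for all $y$. Substitution in (\ref{eq:F}) gives $r_k=N_k/(a_k+M\gamma/p_0)$, then (\ref{eq:iid}), and $F(re^\theta)=F(r)-\sum_kN_k(e^{\theta_k}-1-\theta_k)$. The saddle point is therefore regular.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exactly Solvable Examples}
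\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

To test Proposition \ref{prop:pdf} and its restrictions, we take the ZF receiver with $K=1$, $p_0=1$ and $n=n_1<1$. Below, $\Gamma_m$ is a Gamma variable of shape $m$ and unit scale.

\subsection{Uncorrelated Antennas}
\label{sec:iid}

Let $\bR_0=\bR_1=\bI$ and $m=M-N_1$. Then $M\gamma(\bH)$ is distributed as $\Gamma_m$. Solving (\ref{eq:fixed}) gives $I_{erg}(s)-I_{erg}(0)=m\ln(1+s)$ and $\Delta_0=\Delta_1=\Delta_2=1-n$. Hence, for every $\gamma$,
\begin{equation*}
\frac{P_M(\gamma)}{\overline P_M(\gamma)}=\frac{\sqrt{2\pi m}\,(m/e)^m}{m!}=1-\frac1{12m}+O(m^{-2}).
\end{equation*}
The rate in (\ref{eq:relative}) is thus optimal. At $\gamma_{erg}=1-n$ the density is of order $\sqrt M$. There $M|P_M-\overline P_M|$ grows like $\sqrt M$, and it grows faster if $\sqrt M$ is omitted from (\ref{eq:Pbar}).

\subsection{One Strong Signal Direction}
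\label{sec:spike}

Let $\bR_0=\diag(\kappa,\beta,\ldots,\beta)$ with $2\le\kappa\le M/2$ and $\beta=(M-\kappa)/(M-1)$. Let $\bR_1$ be proportional to $\diag(0,1,\ldots,1)$, and put $m=M-1-N_1$. Then $M\gamma(\bH)$ is distributed as the independent sum $\kappa\Gamma_1+\beta\Gamma_m$. Solving (\ref{eq:fixed}) gives $\Delta_0=\Delta_1=\Delta_2=m/(M-1)$ and
\begin{equation*}
e^{I_{erg}(0)-I_{erg}(s)}=(1+\kappa s)^{-1}(1+\beta s)^{-m}=g_M(s).
\end{equation*}
Tilting by $e^{-s_0M\gamma(\bH)}$ replaces $\kappa$ by $\mu=\kappa/(1+\kappa s_0)$ and $\beta$ by $\nu=\beta/(1+\beta s_0)$, and (\ref{eq:saddle}) reads $M\gamma=\mu+m\nu$. With $Z=\nu(\Gamma_m-m)/\mu$ we obtain
\begin{equation*}
\frac{P_M(\gamma)}{\overline P_M(\gamma)}=\frac{\sqrt{2\pi(\mu^2+m\nu^2)}}{\mu}\,\ex\big[e^{Z-1}1_{\{Z<1\}}\big].
\end{equation*}
Since $s_0>-1/2$, we have $\nu\le2$. For fixed $\gamma>2(1-n)$ this forces $\mu\ge cM$. Then $Z\to0$ in probability, and the ratio tends to $\sqrt{2\pi}/e\ne1$.

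For $\kappa=2$, (A1) and (A2) hold and part (b) covers every $\gamma<2(1-n)$. So (\ref{eq:relative}) fails immediately beyond the range of part (b). For $\kappa=M/2$, the spectra still converge but (A1) fails. In this case $P_M(\gamma)$ has a positive limit, so the absolute error does not even tend to zero.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that the SINR density formula of \cite{MK} is the Laplace approximation of an exact integral in $2K+1$ variables. The term $v_1$ arose there as the variance of a difference of mutual informations. Here it consists of two Hessian determinants and the value of the amplitude $W$, which is why no central limit theorem is needed. The same integral holds far in the upper tail, and could be used to study saddle points that are not regular.

\appendices

%%%%%%%%%%%%%%%%%%%%%%%%%%%
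\section{Proof of Lemma \ref{lem:mgf}}
\label{app:mgf}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $z>0$. The matrices $\bR_0^{1/2}\bL^{-1}\bR_0^{1/2}$ and $\bL^{-1/2}\bR_0\bL^{-1/2}$ have the same eigenvalues. Given $\bL$, the variable $M\gamma(\bH)$ is therefore distributed as $p_0\bu^\dagger\bR_0\bu$ with $\bu\sim\mathcal{CN}(0,\bL^{-1})$. Thus
\begin{equation}\label{eq:A1}
g_M(s)=\int\frac{d\bu}{\pi^M}\,e^{-sp_0\bu^\dagger\bR_0\bu}\,\ex\big[e^{-\bu^\dagger\bL\bu}\det\bL\big].
\end{equation}

Now $\bL=\bI+\sum\bh\bh^\dagger$, where the vectors $\bh$ are independent and $N_k$ of them have law $\mathcal{CN}(0,\bR_k/a_k)$. For such a vector, the weight $e^{-|\bu^\dagger\bh|^2}$ has mean $a_k/b_k$, and after normalization it changes the law to $\mathcal{CN}(0,\widetilde\bR_k/a_k)$. Here, by the Sherman--Morrison formula,
\begin{equation*}
b_k=a_k+\bu^\dagger\bR_k\bu,\qquad\widetilde\bR_k=\bR_k-b_k^{-1}\bR_k\bu\bu^\dagger\bR_k .
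\end{equation*}
A determinant is affine under rank-one updates. Under the new law we therefore have, for every matrix $\bA$,
\begin{equation*}
\ex\det(\bA+\bh\bh^\dagger)=(1+a_k^{-1}\partial_x)\det(\bA+x\widetilde\bR_k)\big|_{x=0}.
\end{equation*}
Applying this to one vector at a time, as in \cite{MSS15}, gives
\begin{multline}\label{eq:A2}
\ex\big[e^{-\bu^\dagger\bL\bu}\det\bL\big]=e^{-\bu^\dagger\bu}\prod_k\frac{(a_k+\partial_{x_k})^{N_k}}{b_k^{N_k}}\\
\cdot\det\Big(\bQ(0,x)-\sum_k\frac{x_k}{b_k}\bR_k\bu\bu^\dagger\bR_k\Big)\Big|_{x=0}.
\end{multline}

The last determinant is a polynomial in each $x_k$ and is affine in each $1/b_k$. For a polynomial $q$ and an affine function $\ell$,
\begin{align*}
(a+\partial_x)^Nq(x)\big|_{x=0}&=N!\oint\frac{e^{ax}q(x)}{x^{N+1}}\frac{dx}{2\pi i},\\
b^{-N}\ell(1/b)&=\int_0^\infty\frac{y^{N-1}e^{-by}}{(N-1)!}\,\ell(y/N)\,dy .
\end{align*}
We use both identities for each $k$ and insert the result in (\ref{eq:A1}). The determinant becomes the one in (\ref{eq:sylvester}), and the exponents add up to
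\begin{equation*}
-\bu^\dagger\bQ(s,y)\bu+\sum_ka_k(x_k-y_k).
\end{equation*}
Since $a_k>0$, the integrals converge absolutely. Integrating over $\bu$ first gives (\ref{eq:mgf}).

The integrand of (\ref{eq:mgf}) depends on $z$ only through the factor $\exp\sum_ka_k(x_k-y_k)$. For fixed $M$, this factor is bounded uniformly in $0\le z\le1$. The case $z=0$ follows by dominated convergence on both sides.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{prop:pdf}}
\label{app:pdf}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with one inequality, which will control the $y$-integral, the $x$-integral and the amplitude $W$. We then prove (b), (c) and (a), in this order. We write $\bS=\bQ(0,r(0))$.

\begin{lemma}[Positivity]\label{lem:pos}
Suppose that $\bA=\bI+sp_0\bR_0\succeq c\bI$. For $x\in(0,\infty)^K$, $\bX=\bQ(s,x)$ and $\bV\succ0$, define the $K\times K$ matrix $\bD$ by
\begin{equation}\label{eq:D}
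\begin{split}
D_{kl}={}&\delta_{kl}\,x_k\big(a_k+\tr[\bR_k\bV^{-1}]\big)\\
&-x_kx_l\tr[\bR_k\bX^{-1}\bR_l\bV^{-1}].
\end{split}
\end{equation}
Then $\bD\succeq0$. If moreover $x_k\ge c$, $\bR_k\preceq C\bV$ and $a_k+\tr[\bR_k\bV^{-1}]\ge cM$ for all $k\ge1$, then $\bD\succeq cM\bI$.
\end{lemma}
\begin{proof}
For $\xi\in\mathbb{C}^K$ let $\bY=\bX^{-1}\sum_k\xi_kx_k\bR_k$. Expanding the squares and using $\bX=\bA+\sum_kx_k\bR_k$ shows that
\begin{equation*}
\begin{split}
\xi^\dagger\bD\xi={}&\sum_ka_kx_k|\xi_k|^2+\|\bA^{1/2}\bY\bV^{-1/2}\|_F^2\\
&+\sum_kx_k\|\bR_k^{1/2}(\xi_k\bI-\bY)\bV^{-1/2}\|_F^2\ \ge0 .
\end{split}
\end{equation*}
Under the additional hypotheses $\|\bV^{-1/2}\bR_k^{1/2}\|\le C$. As $\tr\bR_k=M$, both $\bV^{-1/2}\bR_k$ and $\bV^{-1/2}\bR_k^{1/2}$ have Frobenius norm at most $C\sqrt M$. The Cauchy--Schwarz inequality, applied to each term of
\begin{equation*}
\xi_k\tr[\bR_k\bV^{-1}]=\tr[\bR_k\bY\bV^{-1}]+\tr[\bR_k(\xi_k\bI-\bY)\bV^{-1}],
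\end{equation*}
gives $|\xi_k|\tr[\bR_k\bV^{-1}]\le C(M\xi^\dagger\bD\xi)^{1/2}$. The same bound holds for $|\xi_k|a_k$, because $a_k\le CM$. Adding the two gives $\xi^\dagger\bD\xi\ge cM|\xi_k|^2$ for each $k$.
\end{proof}

\subsection{Convexity: Proof of (b)}

Let $s_-+\delta\le s\le C$, so that $c\bI\preceq\bI+sp_0\bR_0\preceq C\bI$. The Hessian of $\cI(s,y)$ in the variables $\ln y_k$ is the matrix (\ref{eq:D}) with $x=y$ and $\bV=\bX$. So $\cI$ is convex in these variables.

Suppose that $r$ solves (\ref{eq:fixed}) and all $r_k\le C$. Then (\ref{eq:fixed}) also gives $r_k\ge c$. For $y=re^\theta$ with $|\theta|\le1$ we have $y_k\bR_k\preceq\bQ(s,y)\preceq e\,\bQ(s,r)$, so all hypotheses of Lemma \ref{lem:pos} hold at $y$. Together with convexity, this gives
\begin{equation}\label{eq:growth}
\cI(s,re^\theta)\ge\cI(s,r)+cM\rho(\theta),\qquad\theta\in\RR^K .
\end{equation}

Such a solution exists at $s=0$. For ZF this is (A2). For MMSE, $\ln\det\bQ(0,y)\ge0$ and $a_k>0$ imply that $\cI(0,\cdot)$ attains its minimum, and (\ref{eq:fixed}) gives $r_k\le p_k$. For other $s$, the bounds $c\bQ(0,y)\preceq\bQ(s,y)\preceq C\bQ(0,y)$ give $|\cI(s,y)-\cI(0,y)|\le CM$. By (\ref{eq:growth}) at $s=0$, the function $\cI(s,r(0)e^\theta)$ then attains its minimum at some $|\theta|\le C$.

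Thus (\ref{eq:fixed}) has a unique positive solution $r(s)$, which is bounded and smooth in $s$. From (\ref{eq:F}) and (\ref{eq:growth}) we get, for every $\gamma$,
\begin{equation}\label{eq:Fbound}
F(r(s)e^\theta)\le Ms\gamma-I_{erg}(s)-cM\rho(\theta).
\end{equation}

At the point $(s,r(s))$, let $\bB=p_0\bQ^{-1/2}\bR_0\bQ^{-1/2}$, let $\bD$ be the Hessian above, and let $\eta_k=\partial_s\partial_{\theta_k}\cI=O(M)$. Implicit differentiation gives
\begin{equation}\label{eq:second}
I'_{erg}=\tr\bB,\qquad-I''_{erg}=\tr\bB^2+\eta^T\bD^{-1}\eta .
\end{equation}
It follows that
\begin{equation}\label{eq:curv}
(I'_{erg})^2/M\le-I''_{erg}\le CM .
\end{equation}
So $M/I'_{erg}(s)$ increases with slope at least one on $(s_-,\infty)$. Equation (\ref{eq:saddle}) therefore has at most one root $s_0$ in this interval, and the root lies between $0$ and $1/\gamma-1/\gamma_{erg}$. It exists if the latter number is at least $s_-+\delta$. If $s_0\ge s_-+\delta$, then (\ref{eq:Fbound}) at $s=s_0$ is (\ref{eq:regular}), and the saddle point is regular.

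Finally, $\gamma_{erg}\ge c$, since $M^2\le\tr[\bR_0\bS]\tr[\bR_0\bS^{-1}]$ and $\tr[\bR_0\bS]\le CM$. The range in (b) thus contains all $\gamma\le\gamma_{erg}+c$.

\subsection{The Contour: Proof of (c)}

In (\ref{eq:mgf}) take $x_k=r_k(0)e^{i\phi_k}$ with $|\phi_k|\le\pi$. We bound the integrand at $s=\sigma+i\tau$, where $\sigma$ is either $0$ or $\sigma(y)$. Put
\begin{equation*}
\bV=\bQ(\sigma,y),\qquad\bB=p_0\bV^{-1/2}\bR_0\bV^{-1/2}.
\end{equation*}
For $\sigma=\sigma(y)$ we have $\tr\bB=M\gamma$, and therefore
\begin{equation}\label{eq:traces}
\begin{split}
0&<\tr\bV=M\Big(1+p_0\sigma+\sum_ky_k\Big),\\
0&<\tr\bV^{-1}\le\tr[\bQ(0,y)\bV^{-1}]=M(1-\sigma\gamma).
\end{split}
\end{equation}
Hence $|\sigma|\le C(1+|y|)$. For both choices of $\sigma$, the norms of $\bV$, $\bV^{-1}$ and $\bQ(s,y)^{-1}$ are thus at most $\Lambda=CM(1+|y|)$.

Let $\bT=\bS^{-1/2}\bQ(0,x)\bS^{-1/2}$ and $\xi_k=e^{i\phi_k}-1$, so that $2\Re\xi_k=-|\xi_k|^2$. Let $\bD_0$ be the matrix (\ref{eq:D}) at $r(0)$, with $\bX=\bV=\bS$. Expanding the square and using Lemma \ref{lem:pos},
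\begin{multline}\label{eq:torus}
\|\bT\|_F^2-M+2\sum_ka_k\big(\Re x_k-r_k(0)\big)\\
=-\xi^\dagger\bD_0\xi\le-cM|\phi|^2 .
\end{multline}

By (\ref{eq:sylvester}), $W\det\bT=\langle\det(\bT-\bE)\rangle$, where
\begin{equation*}
\bE=\sum_k\frac{x_ky_k}{N_k}\,\bS^{-1/2}\bR_k\bu\bu^\dagger\bR_k\bS^{-1/2}
\end{equation*}
has rank at most $K$. So $\det(\bT-\bE)$ is a signed sum of at most $M^C$ products of a minor of $\bT$, of order at least $M-K$, with the complementary minor of $\bE$. By Wick's rule and $\|\bR_k\|\le M$, the average of the minor of $\bE$ has modulus at most $\Lambda^C$. The minor of $\bT$ has squared modulus at most $\exp(\|\bT\|_F^2-M+K)$, as one sees by applying $\lambda\le e^{\lambda-1}$ to the squared singular values of the submatrix. With
\begin{equation*}
f=Ms\gamma+\cI(0,x)-\cI(s,y),
\end{equation*}
these bounds and (\ref{eq:torus}) give
\begin{equation}\label{eq:global}
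|e^fW|\le\Lambda^C\,\frac{e^{M\sigma\gamma-\cI(\sigma,y)+I_{erg}(0)-cM|\phi|^2}}{|\det(\bI+i\tau\bB)|}.
\end{equation}
By (A1), for large $M$ at least two eigenvalues of $\bR_0$ exceed $1/2$. Two eigenvalues of $\bB$ then exceed $p_0/(2\Lambda)$, so that
\begin{equation}\label{eq:tau}
\int_\RR\frac{d\tau}{|\det(\bI+i\tau\bB)|}\le C\Lambda .
\end{equation}

We write $y=re^\theta$, where the bounded base point $r$ may be chosen freely. Then $\Lambda\le CMe^{|\theta|}$, so for large $M$ any fixed power of $\Lambda$ is integrable against $e^{-cM\rho(\theta)}$. For $\sigma=0$, the bounds (\ref{eq:growth}), (\ref{eq:global}) and (\ref{eq:tau}) show that (\ref{eq:mgf}) converges absolutely, also when $z=0$, and that $g_M(i\tau)$ is integrable. Fourier inversion gives
\begin{equation}\label{eq:exact}
P_M(\gamma)=\frac{M\prod_kN_k}{(2\pi)^{K+1}}\int e^fW\,d\phi\,d\theta\,d\tau .
\end{equation}
For fixed $x$ and $y$, the integrand is analytic in $s$ on the half-plane where $\bQ(\Re s,y)\succ0$, and it is $O(|\tau|^{-M})$ on vertical strips. We may therefore move the line of integration to $\sigma=\sigma(y)$, where it stays from now on. The exponent in (\ref{eq:global}) becomes $F(y)+I_{erg}(0)-cM|\phi|^2$.

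Now let $|\gamma-\gamma_{erg}|\ge\delta$. Choose a real $s_1$ of small fixed modulus, with sign opposite to that of $\gamma-\gamma_{erg}$. By (\ref{eq:curv}),
\begin{multline*}
Ms_1\gamma-I_{erg}(s_1)+I_{erg}(0)\\
\le Ms_1(\gamma-\gamma_{erg})+CMs_1^2\le-cM .
\end{multline*}
Then (\ref{eq:Fbound}) gives $F(r(s_1)e^\theta)+I_{erg}(0)\le-cM(1+\rho(\theta))$ for all $\theta$. With (\ref{eq:global})--(\ref{eq:exact}), this yields $P_M(\gamma)\le e^{-cM}$. It also yields the bound on $\overline P_M$, because $Ms_0\gamma-I_{erg}(s_0)=F(r)$ at every saddle point.

\subsection{Laplace's Method: Proof of (a)}

Let $(s_0,r)$ be regular. Put $y=re^\theta$ and $w=(\phi,\theta,\tau)$ in (\ref{eq:exact}).

{\em Smoothness.} By (\ref{eq:traces}) and (\ref{eq:fixed}), $|s_0|\le C$ and $r_k\ge c$. From $\bR_0\preceq C\bI\preceq C\bQ(s_0,r)$ and $r_k\bR_k\preceq\bQ(s_0,r)+|s_0|p_0\bR_0$ we get $\bR_k\preceq C\bQ(s_0,r)$ for $0\le k\le K$. Likewise $\bR_k\preceq C\bS$. By the Neumann series, the matrices
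\begin{equation}\label{eq:blocks}
\bR_k^{1/2}\bQ(s,y)^{-1}\bR_l^{1/2},\qquad\bR_k^{1/2}\bQ(0,x)^{-1}\bR_l^{1/2}
\end{equation}
are bounded in norm on a complex neighborhood of $(s,x,y)=(s_0,r(0),r)$ whose size does not depend on $M$. There the derivatives of $\cI(s,y)$ and $\cI(0,x)$ of each fixed order are $O(M)$. The function $\sigma(y)$ solves $\partial_s\cI=M\gamma$, and along it $-\partial_s^2\cI=\tr\bB^2\ge M\gamma^2$. So $\sigma$ has bounded derivatives near $r$, and the derivatives of $f$ are $O(M)$ on a fixed neighborhood of $w=0$.

{\em The amplitude.} Expand the determinant in (\ref{eq:W}). A product of $j$ quadratic forms has a coefficient $O(M^{-j})$. By Wick's rule, its average is a sum over the permutations of $j$ objects, with one trace for each cycle. Each trace is that of a product of matrices (\ref{eq:blocks}), and so is $O(M)$. Hence $W$ is bounded and analytic on the complex neighborhood, and has bounded derivatives near $w=0$. Only the identity permutation has $j$ cycles, so
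\begin{equation}\label{eq:W0}
W|_{w=0}=\Delta_1+O(1/M).
\end{equation}
Take $\bD$ in Lemma \ref{lem:pos} with $x=r(0)$, $\bX=\bS$ and $\bV=\bQ(s_0,r)$. By (\ref{eq:fixed}), all hypotheses of the lemma hold, and
\begin{equation}\label{eq:Delta1}
\Delta_1=\det\bD\,\prod_k\frac{r_k}{N_k\,r_k(0)}\ge c .
\end{equation}

{\em The Hessian.} On the contour,
\begin{equation*}
f=\cI(0,x)+F(y)+\big[i\tau\tr\bB-\ln\det(\bI+i\tau\bB)\big],
\end{equation*}
and the bracket vanishes to second order in $\tau$ for every $y$. Hence $\nabla f(0)=0$, and $\Omega=-\nabla^2f(0)$ is real and block diagonal, with blocks $\bD_0$, $-\nabla_\theta^2F$ and $\tr\bB^2$. Each block is at least $cM$, the second by (\ref{eq:regular}).

Let $\bD_2=\nabla^2_\theta\cI$ and $\eta=\partial_s\nabla_\theta\cI$ at $(s_0,r)$. Implicit differentiation of (\ref{eq:F}) gives $-\nabla_\theta^2F=\bD_2+\eta\eta^T/\tr\bB^2$. The identity (\ref{eq:second}) holds at any solution of (\ref{eq:fixed}) with an invertible Hessian, so
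\begin{equation}\label{eq:schur}
\det(-\nabla_\theta^2F)\,\tr\bB^2=-I''_{erg}(s_0)\det\bD_2 .
\end{equation}
By (\ref{eq:fixed}), $\det\bD_j=\Delta_j\prod_kN_k$ for $j=0,2$. In view of (\ref{eq:v}),
\begin{equation}\label{eq:constant}
\frac{\Delta_1\prod_kN_k}{\sqrt{\det\Omega}}=\frac{e^{(v_1+v_2)/2}}{\sqrt M}.
\end{equation}
Since $cM\bI\preceq\Omega\preceq CM\bI$ and $c\le\Delta_1\le C$, this shows that $v_1+v_2=O(1)$.

{\em The integral.} Fix a small $\epsilon>0$. By (\ref{eq:regular}), (\ref{eq:global}) and (\ref{eq:tau}), the region where some $|\phi_k|$ or $|\theta_k|$ exceeds $\epsilon$ contributes $O(e^{f(0)-cM})$ to (\ref{eq:exact}). In the remaining region $\|\bB\|\le C$ and $\tr\bB^2\ge M\gamma^2$, so concavity of the logarithm gives $|\det(\bI+i\tau\bB)|\ge(1+\tau^2)^{cM}$. The part with $|\tau|>\epsilon$ therefore also contributes $O(e^{f(0)-cM})$.

On the cube $\|w\|_\infty\le\epsilon$, Taylor's formula gives
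\begin{multline*}
e^{f-f(0)}W=e^{-w^T\Omega w/2}\Big[W|_{w=0}+q(w)\\
+O\big((|w|^2+M|w|^4+M^2|w|^6)\,e^{CM|w|^3}\big)\Big],
\end{multline*}
where $q$ is an odd polynomial, whose contribution vanishes by symmetry. For small $\epsilon$ we have $CM|w|^3\le w^T\Omega w/4$ on the cube. Rescaling $w$ by $\sqrt M$ then shows that the remainder contributes $O(1/M)$ times the Gaussian integral. With (\ref{eq:W0}) and (\ref{eq:Delta1}), we obtain
\begin{equation*}
P_M(\gamma)=\frac{M\prod_kN_k}{(2\pi)^{K+1}}\cdot\frac{(2\pi)^{K+1/2}}{\sqrt{\det\Omega}}\,e^{f(0)}\Delta_1\big(1+O(1/M)\big).
\end{equation*}
Since $f(0)=Ms_0\gamma-I_{erg}(s_0)+I_{erg}(0)$, substituting (\ref{eq:constant}) gives (\ref{eq:relative}).

\end{document}
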